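\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\gldim}{\mathsf{gldim}}
\DeclareMathOperator{\conj}{\mathsf{conj}}
\DeclareMathOperator{\CC}{\mathsf{C}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\D}{\mathsf D}
\newcommand{\IK}{\mathbb K}
\newcommand{\IA}{\mathbb A}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\reg}{\mathcal O}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Lotimes}{\otimes^{\mathsf L}}
\newcommand{\bA}{\overline A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
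\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-Orthogonal Decompositions via Global Dimension Two]
{Semi-Orthogonal Decompositions for Rank Two Reflection Groups via Global Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the equivariant derived category of a rank two
reflection group has a semi-orthogonal decomposition indexed by conjugacy
classes, as conjectured by Polishchuk and Van den Bergh. This was proved by Krug
for the groups $G(m,e,2)$, and deduced by Ishii and Nimura in general from a
theorem of Kawamata. Our argument is an induction on graded algebras of global
dimension two, followed by the computation of one determinant. It uses neither the
McKay correspondence nor a list of the groups or of their representations.
\end{abstract}

\section{Introduction}

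Let a finite group $G$ act on a smooth variety $X$. For $g\in G$, write $X^g$ for
the fixed locus, $\CC(g)$ for the centraliser, and $X^{(g)}:=X^g/\CC(g)$. Over the
complex numbers, the orbifold cohomology of $[X/G]$ is the direct sum of the
cohomologies of the $X^{(g)}$, one for each conjugacy class. Polishchuk and Van den
Bergh proposed a counterpart of this formula for the bounded derived category
$\D_G(X)$ of equivariant coherent sheaves.

\begin{conjecture}[\cite{PvdB}]\label{conj}
Suppose that the ground field has characteristic zero, that the action is faithful,
and that every $X^{(g)}$ is smooth. Then $\D_G(X)$ has a semi-orthogonal
decomposition with one piece for each $[g]\in\conj(G)$, and this piece is equivalent
to $\D(X^{(g)})$.
\end{conjecture}

A recent preprint of Pan \cite{Pan} gives a counterexample for an action on a curve.
We are only concerned with linear actions on a vector space $V$, where smoothness
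of $V/G$ means that $G$ is a reflection group. The groups $G(m,1,k)$ and several
Weyl groups are treated in \cite{PvdB}. In rank two, Potter \cite{Potter} settled
the dihedral groups, and Bhaduri et al.\ \cite{Bhaduri} the other groups generated
by reflections of order two.

Two proofs are known which cover all the imprimitive groups $G(m,e,2)$. Krug
\cite{Krug} lists the irreducible representations, computes the McKay quivers, and
constructs the pieces one by one, separately for even and odd $e$. Ishii and Nimura
\cite[Cor.\ 3.2]{IN} handle every rank two reflection group. They take the
decomposition from Kawamata's version of the derived McKay correspondence for
subgroups of $\GL(2,\mathbb C)$ \cite[Thm.\ 1.4]{Kaw}, which rests on the birational
geometry of log pairs, and they read off the number of one-dimensional pieces from
Kawamata's proof.

We give a direct proof of the following statement.

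\begin{theorem}\label{thm:main}
Let $\IK$ be a field of characteristic zero, $V=\IK^2$, and $G\le\GL(V)$ a finite
reflection group for which $\IK$ is a splitting field. Then
Conjecture~\ref{conj} holds for the action of $G$ on $V$, with admissible pieces.
In particular, it holds for every $G(m,e,2)$ over every field of characteristic
zero containing the $m$-th roots of unity.
\end{theorem}

Apart from standard homological algebra and character theory, the only input is
Chevalley's theorem on invariants. The decomposition is linear over $V/G$, like the
one in \cite{Krug}. Its exceptional objects come from a recursion, so we do not
recover the closed formulas for them found in \cite{Krug}.

The ingredients have the following origins. The algebra $\bA$ of
Section~\ref{sect:sod} was studied by Buchweitz, Faber and Ingalls, who showed that
it is Cohen--Macaulay of global dimension at most $\dim V$ \cite[Thm.\ A]{BFI}; we
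reprove what we need. Finite-dimensional algebras and orders of global dimension two
are quasi-hereditary, by Dlab--Ringel \cite{DR} and K\"onig--Wiedemann \cite{KW}. Our
induction is a graded version of Iyama's proof of a refinement of these results
\cite[\S 3.6]{Iyama}, which repeatedly removes a simple module of projective dimension
at most one. Zacharia \cite{Zach} used such a reduction to compute Cartan
determinants. The contribution of this note is to observe that these ideas, together
with Molien's formula, suffice to prove Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Organisation of the Paper and Structure of the Proof.}
In Section~\ref{sect:alg}, we show that a graded algebra of global dimension at most
two which is finite and free over $\IK[z]$ has a derived category made up of points
and affine lines. In Section~\ref{sect:sod}, we split off $\D(V/G)$ from $\D_G(V)$ and
check that the complement is the derived category of such an algebra. The order of
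the pole of the graded Cartan determinant at $q=1$ then tells us how many lines
there are, which finishes the proof. Section~\ref{sect:final} adds the linearity
over $V/G$.

\medskip
\noindent\textbf{Conventions.}
The field $\IK$ has characteristic zero. A reflection is an element of finite order
whose fixed locus, its \emph{mirror}, is a hyperplane. Each algebra below is a finite
module over a central finitely generated $\IK$-subalgebra, and the zero algebra is
allowed. Modules are finitely generated left modules. We write $\D(\Lambda)$ for the
bounded derived category of \emph{ungraded} $\Lambda$-modules; gradings are only a
tool. In a decomposition $\langle\mathcal A_1,\dots,\mathcal A_n\rangle$, we have
$\Hom(\mathcal A_j,\mathcal A_i)=0$ for $j>i$, and all pieces are admissible, that
is, their inclusions have both adjoints.

\section{Generalities on Algebras of Global Dimension Two}\label{sect:alg}

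\subsection{Decompositions Given by Two Modules}

We use the following standard form of tilting theory.

\begin{lemma}\label{lem:tilt}
Let $\Lambda$ have finite global dimension, and let $T_1,T_2$ be $\Lambda$-modules
such that
\begin{enumerate}
\item $\Ext^{>0}_\Lambda(T_i,T_i)=0$, and $E_i:=\End_\Lambda(T_i)^{\op}$ has finite
global dimension, for $i=1,2$;
\item $\Ext^*_\Lambda(T_2,T_1)=0$;
\item $\Lambda$ lies in the thick subcategory generated by $T_1$ and $T_2$.
\end{enumerate}
Then the functors $T_i\Lotimes_{E_i}(-)$ are fully faithful and give a
semi-orthogonal decomposition $\D(\Lambda)=\langle\D(E_1),\D(E_2)\rangle$.
\end{lemma}

\begin{proof}
Drop the index $i$. The functor $T\Lotimes_E(-)$ has the right adjoint
$\RHom_\Lambda(T,-)$ and the left adjoint
$\RHom_{E^{\op}}(\RHom_\Lambda(-,T),E)$. These preserve the bounded derived
categories, since the global dimensions are finite and all Ext groups are finitely
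generated over the centre of $\Lambda$. By (i), the unit
$N\to\RHom_\Lambda(T,T\Lotimes_EN)$ is invertible for $N=E$. It is therefore invertible
for all $N$, because $E$ generates $\D(E)$ as a thick subcategory. So both functors
are fully faithful with admissible image. The images are semi-orthogonal by (ii), and
their common right orthogonal is zero by (iii).
\end{proof}

\subsection{The Graded Cartan Determinant}

By a \emph{graded algebra} we mean $\Lambda=\bigoplus_{k\ge0}\Lambda_k$ with all
$\Lambda_k$ finite-dimensional and $\Lambda_0$ a product of matrix algebras over
$\IK$. Put $\Lambda_+=\bigoplus_{k>0}\Lambda_k$. Choose primitive idempotents
$f_1,\dots,f_n$, one in each simple factor of $\Lambda_0$, and set
\[
 P_i:=\Lambda f_i\,,\qquad L_i:=P_i/\Lambda_+P_i\,.
\]
The $L_i$ are the simple $\Lambda_0$-modules, and $\dim f_iL_j=\delta_{ij}$. By the
graded Nakayama lemma, a graded module which is projective is a direct sum of modules
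$P_i(-a)$, where $(-a)$ raises all degrees by $a$.

Let $h(M)=\sum_k\dim(M_k)\,q^k$ denote the Hilbert series of a graded vector space.
To a graded module $M$ we attach the column vector $[M]=\bigl(h(f_iM)\bigr)_i$, which
is additive in exact sequences. The \emph{Cartan matrix} of $\Lambda$ has the columns
$[P_1],\dots,[P_n]$. We denote its determinant by
\[
 c(\Lambda):=\det\bigl(h(f_i\Lambda f_j)\bigr)_{i,j}\in\IZ[[q]]\,.
\]

\subsection{Decomposition into Points and Lines}

\begin{prop}\label{prop:key}
Let $\Lambda$ be a graded algebra with $\gldim\Lambda\le2$, and let $n$ be the number
of simple factors of $\Lambda_0$. Assume that $\Lambda$ is free of finite rank over a
polynomial ring $\IK[z]$, where $z$ acts as a central homogeneous element of positive
degree. Then
\[
 \D(\Lambda)=\bigl\langle\D(E_1),\dots,\D(E_n)\bigr\rangle
 \quad\text{and}\quad c(\Lambda)=h(E_1)\cdots h(E_n)\,,
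\]
where each $E_i$ is either $\IK$ or a polynomial ring $\IK[t]$ with $\deg t>0$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ we have $\Lambda=0$, so let $n>0$.

\smallskip
\emph{Step 1: some $L_i$ has projective dimension at most one.}
The module $M=\Lambda/z\Lambda$ is non-zero, finite-dimensional, and of projective
dimension at most one. Its component of highest degree is killed by $\Lambda_+$. Hence
$M$ contains a copy of some $L_i$, say of $L:=L_n$. The outer terms of the exact
sequence
\[
 \Ext^2_\Lambda(M,-)\to\Ext^2_\Lambda(L,-)\to\Ext^3_\Lambda(M/L,-)
\]
vanish, and so does the middle one.

\smallskip
\emph{Step 2: the first piece.}
Put $P:=P_n$. By Step 1, $\Lambda_+P$ is projective, hence a direct sum of modules
$P_i(-a)$ with $a>0$. Every $P_i$ has positive rank over $\IK[z]$, and $\Lambda_+P$ has
the same rank as $P$ because $L$ is finite-dimensional. So a shift of $P$ can be a
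summand of $\Lambda_+P$ only if it is all of $\Lambda_+P$. This leaves two cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{$\Lambda_+P$ is a sum of shifts of $P_1,\dots,P_{n-1}$.} Set $\Delta:=L$.
As $\Hom_\Lambda(\Lambda_+P,L)=0$, the resolution $0\to\Lambda_+P\to P\to L\to0$ shows
that $\Ext^{>0}_\Lambda(\Delta,\Delta)=0$ and $\End_\Lambda(\Delta)=\IK$.
\item \emph{$\Lambda_+P\cong P(-a)$ with $a>0$.} Set $\Delta:=P$. From
$[P]=[L]+q^a[P]$ we get $[P]=(1-q^a)^{-1}[L]$. In particular,
$\End_\Lambda(P)^{\op}=f_n\Lambda f_n$ has Hilbert series $(1-q^a)^{-1}$. It contains
the injective endomorphism $t\colon P\cong\Lambda_+P\subset P$ of degree $a$. The powers
of $t$ are non-zero, so they form a basis, and $\End_\Lambda(\Delta)=\IK[t]$.
\end{enumerate}
In either case, $E_1:=\End_\Lambda(\Delta)^{\op}$ is $\IK$ or $\IK[t]$, we have
$\Ext_\Lambda^{>0}(\Delta,\Delta)=0$ and $[\Delta]=h(E_1)[L]$, and there is an exact
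sequence of graded modules
\begin{equation}\label{eq:Delta}
 0\to Q\to P\to\Delta\to0
\end{equation}
in which $Q$ is a sum of shifts of $P_1,\dots,P_{n-1}$. (In case (b), $Q=0$.)

\smallskip
\emph{Step 3: the complement.}
Put $f:=f_1+\dots+f_{n-1}$ and $\Gamma:=f\Lambda f$. This is a graded algebra with
$\Gamma_0=\IK^{n-1}$. It is a graded direct summand of the $\IK[z]$-module $\Lambda$,
hence free of finite rank.

Since $[\Delta]=h(E_1)[L]$, we have $f\Delta=0$. Thus $fP\cong fQ$ by \eqref{eq:Delta}.
The $\Gamma$-modules $fP_i=\Gamma f_i$ for $i<n$ are projective, and hence so is $fP$.
This means that the exact functor $M\mapsto fM$ sends projective $\Lambda$-modules to
projective $\Gamma$-modules. Every $\Gamma$-module $N$ is of the form $fM$, namely for
$M=\Lambda f\otimes_\Gamma N$. Applying the functor to a projective resolution of $M$
gives $\gldim\Gamma\le2$. So the induction hypothesis applies to $\Gamma$.

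We have $\Ext^*_\Lambda(\Lambda f,\Delta)=f\Delta=0$. By \eqref{eq:Delta}, the thick
subcategory generated by $\Delta$ and $\Lambda f$ contains every $P_i$, hence $\Lambda$.
Lemma~\ref{lem:tilt} now gives
\[
 \D(\Lambda)=\bigl\langle\D(E_1),\D(\Gamma)\bigr\rangle\,.
\]
Finally, $[Q]$ is a $\IZ[q]$-linear combination of the first $n-1$ columns of the Cartan
matrix of $\Lambda$. Subtracting it from the last column turns that column into
$[\Delta]=(0,\dots,0,h(E_1))^{\mathsf T}$. The upper left block of size $n-1$ is the
Cartan matrix of $\Gamma$. Hence $c(\Lambda)=h(E_1)\,c(\Gamma)$.
\end{proof}

\section{The Semi-Orthogonal Decomposition}\label{sect:sod}

Let $G\le\GL(V)$ be as in Theorem~\ref{thm:main}, with quotient morphism
$\pi\colon V\to V/G$. Put
\[
 R:=\reg(V)=\IK[x,y]\,,\qquad S:=R^G\,,\qquad A:=R\rtimes G\,.
\]
By Chevalley's theorem \cite{Chev}, \cite[Ch.\ V, \S5]{Bou}, $S$ is a polynomial ring in
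two homogeneous generators, and $R$ is a graded free $S$-module of finite rank.

The skew group algebra $A$ is a graded algebra with $A_0=\IK G$, and $S$ is central in
it. Modules over $A$ are the same as equivariant coherent sheaves on $V$, so
$\D_G(V)=\D(A)$. We have $\Ext^i_A(M,N)=\Ext^i_R(M,N)^G$, hence $\gldim A\le2$.

\subsection{The Component Associated to the Identity}

Let $\varepsilon=\frac1{|G|}\sum_{g\in G}g$, so that $\varepsilon M=M^G$ for every
$A$-module $M$. Then $A\varepsilon\cong R$ as an $A$-module,
$\varepsilon A\varepsilon\cong S$, and $\varepsilon A\cong R$ as an $S$-module. Following
\cite{BFI}, we consider
\[
 \bA:=A/A\varepsilon A\,.
\]
This is a graded algebra with $\bA_0=\IK G/\IK\varepsilon$. Thus $\bA_0$ has
$n:=|\conj(G)|-1$ simple factors.

\begin{prop}\label{prop:Abar}
The algebra $\bA$ satisfies the assumptions of Proposition~\ref{prop:key}. Furthermore,
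\[
 \D(A)=\bigl\langle\D(\bA),\D(S)\bigr\rangle\quad\text{and}\quad c(A)=h(S)\,c(\bA)\,.
\]
\end{prop}

\begin{proof}
The multiplication map $A\varepsilon\otimes_S\varepsilon A\to A$ is the natural map
$\pi^*(\pi_*M)^G\to M$ for the equivariant sheaf $M=A$. It is an isomorphism over the
dense open subset of $V$ on which $G$ acts freely, since there $\pi$ is a $G$-torsor. As
$\varepsilon A$ is free over $S$, its source is a direct sum of copies of
$A\varepsilon\cong R$, and hence torsion-free. So the map is injective, and we obtain a
projective resolution
\begin{equation}\label{eq:res}
 0\to A\varepsilon\otimes_S\varepsilon A\to A\to\bA\to0\,.
\end{equation}
We also see that the support of $\bA$ is contained in the union of the mirrors and the
origin.

\smallskip
\emph{Global dimension and decomposition.}
For an $\bA$-module $N$ we have $\Ext^*_A(A\varepsilon,N)=\varepsilon N=0$, so
\eqref{eq:res} gives $\Ext^{>0}_A(\bA,N)=0$. Therefore a free $\bA$-resolution of an
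$\bA$-module $M$ computes $\Ext^*_A(M,N)$ as well as $\Ext^*_{\bA}(M,N)$. These groups
thus agree, and $\gldim\bA\le2$. By \eqref{eq:res}, we can apply Lemma~\ref{lem:tilt} with
$T_1=\bA$ and $T_2=A\varepsilon$. This gives the decomposition, in which $\D(S)$ is
embedded by $\pi^*$.

\smallskip
\emph{Freeness.}
Choose a non-zero linear form $\ell$ whose kernel is not a mirror, and set
$z:=\prod_{g\in G}g(\ell)\in S$. Since $G$ permutes the mirrors, the zero locus of $z$
meets each of them only in the origin. So the kernel and the cokernel of multiplication by
$z$ on $\bA$ are supported at the origin, and are finite-dimensional. By \eqref{eq:res},
$\bA$ has projective dimension at most one over $R$. By the Auslander--Buchsbaum formula,
it has no non-zero $R$-submodule of finite length. Thus $z$ is injective on $\bA$ with
finite-dimensional cokernel. As $\bA$ is graded, it is free of finite rank over $\IK[z]$.

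\smallskip
\emph{The determinant.}
Choose primitive idempotents $f_0=\varepsilon,f_1,\dots,f_n$, one in each simple factor of
$\IK G$. For $j>0$, multiply \eqref{eq:res} by $f_j$ on the right. The $S$-module
$\varepsilon Af_j$ is graded free, being a summand of $\varepsilon A$. Hence
$[Af_j]-[\bA f_j]$ is a $\IZ[q]$-multiple of $[Af_0]$. So column operations turn the Cartan
matrix of $A$ into the matrix with columns $[Af_0],[\bA f_1],\dots,[\bA f_n]$. Its top row is
$(h(S),0,\dots,0)$, and its lower right block is the Cartan matrix of $\bA$.
\end{proof}

\subsection{Counting the Other Components}

The following is a form of Molien's formula.

\begin{lemma}\label{lem:Molien}
We have $c(A)=\prod_{[g]\in\conj(G)}\det(1-qg)^{-1}$, with the determinants taken on $V$.
\end{lemma}

\begin{proof}
The $W_j=\IK Gf_j$ are the irreducible representations of $G$, and $Af_j\cong R\otimes W_j$.
So the coefficient of $q^k$ in $h(f_iAf_j)$ is the multiplicity of $W_i$ in $R_k\otimes W_j$.
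In other words, the Cartan matrix of $A$ represents multiplication by the class function
\[
 g\mapsto\sum_{k\ge0}\tr(g\mid R_k)\,q^k=\det(1-qg^{-1})^{-1}
\]
on the $\IK[[q]]$-module of class functions, in the basis of irreducible characters. In the
basis of indicator functions of conjugacy classes, this operator is diagonal. Take the product
of the diagonal entries, and note that $g\mapsto g^{-1}$ permutes the conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:key} and~\ref{prop:Abar} give a decomposition
\begin{equation}\label{eq:sod}
 \D_G(V)=\bigl\langle\D(E_1),\dots,\D(E_n),\D(S)\bigr\rangle
\end{equation}
with $n+1=|\conj(G)|$ pieces, where each $E_i$ is $\IK$ or $\IK[t]$. Together with
Lemma~\ref{lem:Molien}, they also give
\[
 \prod_{[g]\in\conj(G)}\frac1{\det(1-qg)}=h(S)\,h(E_1)\cdots h(E_n)\,.
\]
Compare the orders of the poles at $q=1$. On the left, the order is
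$\sum_{[g]}\dim V^g=2+r$, where $r$ is the number of conjugacy classes of reflections. On the
right, $h(S)$ contributes $2$, each $\IK[t]$ contributes $1$, and each $\IK$ contributes $0$.
So exactly $r$ of the $E_i$ are $\IK[t]$, and the other $n-r$ are $\IK$.

These are the predicted pieces. For the identity, $V^{(1)}=\Spec S$. For each of the $r$
classes of reflections, $\CC(g)$ acts on the line $V^g$ through a finite group of scalars, so
$V^{(g)}\cong\IA^1$. For the remaining $n-r$ classes, $V^{(g)}$ is a point.

For the last assertion of the theorem, let $\IK$ contain the group $\mu_m$ of $m$-th roots of
unity. We check that $\IK$ is a splitting field for $G=G(m,e,2)$. We have
$G=D\rtimes\langle\tau\rangle$, where $D\le\mu_m^2$ is the subgroup of diagonal matrices and
$\tau$ swaps the coordinates. An irreducible representation over $\overline\IK$ is spanned by
$v$ and $\tau v$ for some $D$-eigenvector $v$, whose character $\chi$ takes values in $\mu_m$.
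So it is either induced from $\chi$, or one-dimensional with $\tau$ acting by $\pm1$. In both
cases it is defined over $\IK$.
\end{proof}

\section{Final Comments}\label{sect:final}

\subsection{Linearity over $V/G$}

The decomposition in \cite{Krug} is linear over $V/G$, and its piece for $[g]$ is supported on
$G\cdot V^g$. Neither property is part of Conjecture~\ref{conj}, but \eqref{eq:sod} has both.
Let $\beta_g\colon V^{(g)}\to V/G$ be the natural morphism.

\begin{prop}\label{prop:linear}
Let $\IK$ be algebraically closed. The pieces of \eqref{eq:sod} can be labelled by the conjugacy
classes so that their embeddings $\Theta_g\colon\D(V^{(g)})\to\D_G(V)$ satisfy
\[
 \Theta_g(N\Lotimes\beta_g^*B)\cong\Theta_g(N)\Lotimes\pi^*B
 \qquad\text{for }N\in\D(V^{(g)}),\ B\in\D(V/G)\,,
\]
with derived pull-backs. All objects in the image of $\Theta_g$ are supported on $G\cdot V^g$.
\end{prop}

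\begin{proof}
All algebras in the construction are finite graded $S$-algebras. All embeddings are composites of
derived tensor products with bimodules on which $S$ acts centrally. Hence they are $S$-linear and
commute with $(-)\Lotimes_SB$. So both claims follow once we match the $E_i$ with the
$\reg(V^{(g)})$ as $S$-algebras. This is clear for $E_i=\IK=S/S_+$.

For each of the $r$ indices with $E_i=\IK[t]$, the morphism $b_i\colon\Spec E_i\to V/G$ is finite.
Its image lies in the support of the $S$-module $\bA$, so it is the curve $\pi(H)$ for some mirror
$H$. Fix a mirror $H$ and a general point $p\in\pi(H)$. The pointwise stabiliser $G_H$ is cyclic,
and $\det$ is injective on it.

By $S$-linearity, \eqref{eq:sod} restricts to a decomposition of the subcategory of objects
supported over $p$. For each of our algebras, the Grothendieck group of this subcategory is free on
the simple modules supported over $p$. The algebra $A$ has $|G_H|$ such modules, since the orbit
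over $p$ is $G/G_H$. The algebra $S$ has one, and $E_i$ has one for each point over $p$. Therefore
\[
 \sum_{i\,:\ \operatorname{im}b_i=\pi(H)}\deg b_i=|G_H|-1\,.
\]
The right side is the number of conjugacy classes of reflections with mirror in the orbit of $H$,
because the elements of $G_H$ have distinct determinants. Summing over the orbits of mirrors, we
find that the $r$ positive integers $\deg b_i$ add up to $r$. So all of them are $1$, and exactly
$|G_H|-1$ of the $b_i$ are the normalisation of $\pi(H)$.

It remains to see that $\beta_g$ is this normalisation too, for $1\ne g\in G_H$. If $u\in G$ maps
a non-zero vector of $H$ into $H$, then $uH=H$. In that case $ugu^{-1}$ lies in $G_H$ and has the
same determinant as $g$, so $u\in\CC(g)$. Hence $\beta_g\colon\IA^1\cong V^{(g)}\to\pi(H)$ is finite
and bijective. In characteristic zero, this makes it the normalisation.
\end{proof}

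\end{document}
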